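\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\g}{\mathcal G}
\newcommand{\cv}{\mathcal C}
\newcommand{\R}{\mathbb R}

\title{Blowing up cut vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Conant, Gerlits and Vogtmann, the graphs with cut vertices span an acyclic subcomplex of Kontsevich's commutative graph complex. In this paper we give a short, elementary proof. We define an operator $h$ which inserts a separating edge at a cut vertex, and check that the matrix of $\partial h+h\partial$ on the subcomplex is triangular, with positive integers on the diagonal. The argument needs no spectral sequence, no decomposition of a graph into blocks, and no special treatment of graphs with automorphisms. As an application, we obtain a formula for lifting cycles from the quotient complex.
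\end{abstract}

\section{Introduction}

Kontsevich \cite{Ko1,Ko2} defined graph homology in order to study certain infinite dimensional Lie algebras and certain invariants of manifolds. His commutative graph complex $\g$ is a vector space over a field of characteristic $0$, generated by oriented connected graphs whose vertices are at least trivalent. It is graded by the number of vertices. The boundary of a graph is $\partial G=\sum_e G_e$, where $e$ runs over the edges which are not loops and $G_e$ is the result of collapsing $e$.

A vertex $v$ of $G$ is a \emph{cut vertex} if the space $G\setminus\{v\}$ is disconnected. The graphs which have one span a subcomplex $\cv$, and Conant, Gerlits and Vogtmann \cite{CGV} discovered that this subcomplex can be discarded.

\begin{theorem}[Conant--Gerlits--Vogtmann]\label{main}
The projection $\g\to\g/\cv$ is a quasi-isomorphism.
\end{theorem}

There are two proofs in \cite{CGV}. One uses a bordification of Outer space. The other uses a spectral sequence to replace $\partial$ by the part $\partial_s$ which collapses separating edges. It then splits the resulting complex into summands, labels the graphs to remove their automorphisms, and writes each summand as a tensor product over cut vertices. Each factor is identified with the augmented chains on a simplicial complex of partitions, which is a cone. Dolgushev and Rogers \cite[Sec.~5]{DR} give a detailed proof along similar lines for the even graph complex. The shortest argument we know of is a sketch by Willwacher \cite[App.~F]{W1}, which describes a graph as a tree of blocks, fixes one attaching vertex of one block, and uses two spectral sequences. There are topological counterparts due to Chan, Galatius and Payne \cite{CGP} for tropical moduli spaces, and to Br\"uck \cite{B} for the free splitting complex.

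In the algebraic arguments of \cite{CGV} and \cite{W1} one \emph{chooses} a place at which to insert a separating edge. Such a choice is not preserved by automorphisms or by $\partial$, so one must first pass to an auxiliary complex in which it makes sense. In this paper we add up the choices instead. The sum is an operator $h$ on $\g$ itself, and it satisfies
$$(\partial h+h\partial)(G)=N(G)\,G+(\text{graphs with more separating edges}),$$
where the integer $N(G)$ is positive whenever $G$ has a cut vertex. In Section~2 we check this formula and deduce Theorem~\ref{main} by comparing dimensions. The remaining sections are not needed for the proof. In Section~3 we use $h$ to lift cycles from $\g/\cv$ to $\g$, and in Section~4 we work out an example.

\medskip
{\bf Remark.} The individual ingredients have earlier sources. The operator $\partial_s$ is from \cite{CGV}, and each term of $h$ is the blow-up which serves as a cone point there. The two cases in Lemma~\ref{homotopy} correspond to a dichotomy in \cite[App.~F]{W1}. Homotopies which return a positive multiple of each graph are a familiar device; one appears, for instance, in Willwacher's reduction to triconnected graphs \cite{W2}, which takes Theorem~\ref{main} as its starting point. Our contribution is the choice-free operator $h$, which makes the auxiliary complexes unnecessary.

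\section{Blowing up cut vertices}

By a \emph{graph} we mean a finite connected $1$-dimensional CW complex with all valences at least $3$. As in \cite{CGV}, an \emph{orientation} of $G$ is an orientation of $\R^{E(G)}\oplus H_1(G;\R)$; see \cite[Sec.~2.3.1]{CV} for equivalent definitions. In $\g$, isomorphic oriented graphs are equal, and reversing the orientation changes the sign. If $e$ is not a loop, an orientation $e\wedge\omega$ of $G$ corresponds to the orientation $\omega$ of $G_e$. Consequently
\begin{equation}\label{sign}
(G_e)_f=-(G_f)_e
\end{equation}
as oriented graphs, whenever both sides are defined. A graph with a loop is zero in $\g$, since flipping the loop reverses the orientation, so it does not matter that the base of a loop counts as a cut vertex.

A graph with a cut vertex is a wedge of two subgraphs. Neither is a tree, by the valence condition, so neither becomes a point when an edge is collapsed. This is why $\cv$ is a subcomplex. An edge is \emph{separating} if removing its interior disconnects the graph. Collapsing one edge has no effect on whether another is separating. We write $\partial=\partial_s+\partial_{ns}$, where $\partial_s$ is the sum over the separating edges and $\partial_{ns}$ is the rest.

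Sort the half-edges at a vertex $v$ according to the component of $G\setminus\{v\}$ which they enter, and call the resulting classes the \emph{branches} at $v$. Thus $v$ is a cut vertex exactly when it has more than one branch, and a half-edge forms a branch by itself exactly when its edge is separating. A \emph{lobe} of $G$ is a branch at a cut vertex which contains at least two half-edges. Let $N(G)$ be the number of lobes.

\begin{lemma}\label{lobes}
If $e$ is a separating edge, then $G$ and $G_e$ have the same lobes. If $G$ has a cut vertex, then $N(G)>0$.
\end{lemma}

\begin{proof}
The endpoints $u$ and $w$ of $e$ are cut vertices, and so is their common image in $G_e$. The branches at this image are the branches at $u$ and at $w$, except for the two halves of $e$, which are not lobes. The branches at all other vertices are unchanged. This proves the first statement.

For the second, we may therefore collapse separating edges until none are left. There is still a cut vertex, and now every branch at it is a lobe.
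\end{proof}

Let $L$ be a lobe at the vertex $v$. If only one half-edge at $v$ lies outside $L$, it belongs to a separating edge, which we call the \emph{stem} of $L$. In this case put $G^L=0$. Otherwise, let $G^L$ be the graph obtained by giving $L$ a stem: move the half-edges of $L$ to a new vertex, and join that vertex to $v$ by a new edge $b$. Both ends of $b$ are at least trivalent, and the separating edges of $G^L$ are $b$ and those of $G$. Orient $G^L$ so that $(G^L)_b=G$, and define
$$h(G)=\sum_{L\text{ a lobe of }G}G^L.$$
This formula respects isomorphisms and changes sign with the orientation. It therefore defines a linear map $h\colon\g\to\cv$ of degree $1$.

\begin{lemma}\label{homotopy}
For every oriented graph $G$ we have $(\partial_sh+h\partial_s)(G)=N(G)\,G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lobes}, the left side is the sum over the lobes $L$ of $G$ of
\begin{equation}\label{one}
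\partial_s(G^L)+\sum_{e\text{ separating in }G}(G_e)^L.
\end{equation}
We show that \eqref{one} equals $G$. Let $v$ be the vertex of $L$.

Suppose $L$ has a stem $s$, so that $G^L=0$. No other separating edge $e$ meets $v$, so $L$ keeps its stem in $G_e$, and $(G_e)^L=0$. The remaining term collapses the stem and puts it back: $(G_s)^L=G$.

Suppose $L$ has no stem. Then it has none in any $G_e$, because collapsing does not lower valences. Hence \eqref{one} is
$$(G^L)_b+\sum_{e\text{ separating in }G}\bigl((G^L)_e+(G_e)^L\bigr).$$
The first term is $G$. The terms $(G^L)_e$ and $(G_e)^L$ have the same underlying graph. Collapsing $b$ turns the former into $-G_e$, by \eqref{sign}, and the latter into $G_e$. So their orientations are opposite, and they cancel.
\end{proof}

\begin{theorem}\label{acyclic}
Every cycle in $\cv$ is the boundary of a chain in $\cv$.
\end{theorem}

\begin{proof}
Both $\partial$ and $h$ preserve the rank of the fundamental group, so we may work in the span $\cv^{(n)}$ of the rank $n$ graphs with a cut vertex. This space is finite dimensional, as these graphs have at most $3n-3$ edges. Put $T=\partial h+h\partial$. By Lemma~\ref{homotopy},
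$$T(G)=N(G)\,G+(\partial_{ns}h+h\partial_{ns})(G).$$
Every graph in the last term has one more separating edge than $G$, since $h$ adds one and $\partial_{ns}$ leaves their number unchanged. Take a basis of $\cv^{(n)}$ consisting of graphs, ordered by their number of separating edges. The matrix of $T$ is then triangular, and its diagonal entries are positive integers by Lemma~\ref{lobes}. Thus $T$ is invertible on $\cv^{(n)}$.

If $z$ is a cycle, then $Tz=\partial(hz)$ is a boundary. So $T$ maps the space $Z$ of cycles of $\cv^{(n)}$ injectively into its subspace $B$ of boundaries. Hence $\dim Z\le\dim B$, and $Z=B$.
\end{proof}

The kernel of $\g\to\g/\cv$ therefore has no homology, which proves Theorem~\ref{main}.

\medskip
{\bf Remark.} Orientations entered the proof only through the natural correspondence between orientations of $G$ and of $G_e$, and the rule \eqref{sign}. The same proof therefore applies to the even graph complex, in which one orients $\R^{E(G)}$ alone, with the base of a loop counted as a cut vertex.

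\section{Lifting cycles from $\g/\cv$}

A computation in $\g/\cv$ produces chains whose boundaries vanish only modulo $\cv$. The operator $T$, which is defined on all of $\g$, tells us how to correct them. Let $S\colon\cv\to\cv$ be the inverse of its restriction to $\cv$.

\begin{corollary}
As a chain complex, $\g=\ker T\oplus\cv$. The projection $\g\to\g/\cv$ has a right inverse which is a chain map, given on a graph $G$ without cut vertices by
$$G+\cv\longmapsto G-Sh\partial G.$$
\end{corollary}

\begin{proof}
The operator $T$ commutes with $\partial$ and takes values in $\cv$. So $ST\colon\g\to\cv$ is a chain map which is the identity on $\cv$ and has kernel $\ker T$. This gives the direct sum, and $\mathrm{id}-ST$ induces the right inverse. If $G$ has no cut vertex, then $hG=0$, so $TG=h\partial G$.
\end{proof}

\section{A calculation}

We end with an example which shows how the sum defining $h$ accounts for symmetry. Let $G$ be the rank $6$ graph formed from a tripod by identifying each of its three leaves with a vertex of a separate theta graph. Let $H$ be the result of collapsing one leg of the tripod. Each of $G$ and $H$ has three lobes, one for each theta graph.

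Collapsing an edge of a theta graph creates loops, so only the legs contribute to $\partial$. Exchanging two theta graphs acts on $\R^{E}\oplus H_1$ by $3+2$ transpositions, and by one more if two legs are exchanged along with them. It follows that the three terms of $\partial G$ are equal. It also follows that each term of $\partial H$ is zero, since it has two theta graphs attached at the same vertex. All the lobes of $G$ have stems, and all but one of the lobes of $H$ do. Thus
$$\partial G=3H,\qquad \partial H=0,\qquad hG=0,\qquad hH=G,$$
and $T$ multiplies both graphs by $3$, their number of lobes.

\end{document}
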